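\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{The order of the right inverse of a generic underdetermined differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\maketitle

\begin{abstract}
M. Gromov proved that a generic linear system of $p$ differential equations of order $r$ in $q>p$ unknown functions of $n$ variables has a right inverse which is itself a differential operator. A dimension count bounds the order of this inverse from above. We study the least possible order. For fixed $p$ and $q$, we prove that it is asymptotic to $r/((q/p)^{1/n}-1)$ when $r/\log(n+1)$ tends to infinity, so that the count is asymptotically optimal. For large systems of fixed order and non-critical ratio $q/p$, the count gives the exact value. On the other hand, it is not optimal for a single equation of fixed order in many variables: in order one it gives a bound linear in $n$, whereas order $O(\log\log n)$ suffices. We also obtain the asymptotic order of the least common left multiple of two generic partial differential operators.
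\end{abstract}

\section*{Introduction}

Let $L$ be a $p\times q$ matrix of linear differential operators of order at most $r\geq 1$ in $n$ variables, with $p<q$. The system $Lu=f$ has more unknowns than equations. M. Gromov discovered that, for generic $L$, it can be solved by differentiation alone: there is a differential operator $R$ such that $LR=\mathrm{Id}$ (\cite{gromov}, Section 2.3.8). This extends the algebraic inversion used by J. Nash for isometric embeddings. It has been applied to metric inducing operators by R. De Leo \cite{deleo}, and the same method is used in control theory, for instance by J.-M. Coron and P. Lissy \cite{coron}.

The order of $R$ is the number of derivatives lost in solving the system. Let $\iota$ be its least possible value near a point where the coefficients of $L$ are generic. Gromov's argument compares the number of coefficients of $R$ with the number of linear conditions on them. It leads to
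\[
\iota\leq s_0:=\min\left\{s\in\N\ ;\ q\binom{n+s}{n}>p\binom{n+s+r}{n}\right\}.
\]
The number $s_0+r$ is the degree of the first negative coefficient of the series $(p-qT^r)/(1-T)^{n+1}$. To decide whether the count gives the true order is thus a question on the Hilbert function of a filtered $D$-module with a generic presentation, a noncommutative relative of the problem of R. Fr\"oberg \cite{froberg}. De Leo points out that the order furnished by the method is usually large (\cite{deleo}, Section 3), but we know of no lower bound for $\iota$ in the literature. The difficulty is to find test operators whose columns satisfy no relation of low order. Operators with constant coefficients always have a relation of order at most $pr$, by Cramer's rule, while $s_0$ grows linearly with $n$.

The aim of this paper is to determine when the count is optimal. In Section 1 we show that $\iota$ differs by at most one from the least order of a relation. In Section 2 we turn to rectangular matrices of commutative polynomials, and prove that a generic one has no relation until shortly before a dimension count forces it. The point is that the matrix needs only to have a size logarithmic in the dimension of the spaces involved.

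In Section 3 we reduce modulo $2$. A scalar differential operator can then play the part of a matrix of polynomials, at a small cost in order. This gives our main result, Theorem \ref{main}: for fixed $p<q$ and $\varepsilon>0$ there is a constant $C$ such that, for all $n\geq1$ and $r\geq C\log(n+1)$,
\[
(1-\varepsilon)\,\frac{r}{(q/p)^{1/n}-1}\ \leq\ \iota\ \leq\ s_0\ \leq\ \frac{r}{(q/p)^{1/n}-1}.
\]
The lower bound holds a fortiori for the global inverses considered by Gromov. It also shows that the usual counting proof of the Ore condition is asymptotically optimal for partial differential operators. When $n$ and $r$ are fixed and the system is large, we obtain the equality $\iota=s_0$, except at a discrete set of limiting ratios $q/p$ (Theorem \ref{large}).

Finally, Section 4 shows that some hypothesis on $r$ is necessary. For a single equation of fixed order $r$ and $n\to\infty$, we have $s_0\sim n/(q^{1/r}-1)$. Using commutators, we replace $r$ by $r-1$ in this bound when $r\geq2$, and we obtain $\iota=O(\log\log n)$ when $r=1$. For fixed $r\geq2$ we also prove that $\iota$ grows at least like $\sqrt n$. We do not determine the exact rate of growth in this last range. We end with examples.

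\section{Inverses and relations for a generic operator}

\subsection{The generic operator}

We pass to formal adjoints. The equation $LR=\mathrm{Id}$ becomes $R^*L^*=\mathrm{Id}$, so we look for a left inverse of a $q\times p$ matrix. Taking adjoints preserves the order, and acts on the derivatives of the coefficients by an invertible linear substitution, so it preserves genericity.

Let $K$ be the field of rational functions over $\Q$ in the indeterminates
\[
a_{ij\alpha}^{\gamma},\qquad 1\leq i\leq q,\quad 1\leq j\leq p,\quad \alpha,\gamma\in\N^n,\quad |\alpha|\leq r.
\]
We endow it with the commuting derivations $\partial_1,\dots,\partial_n$ for which $a^\gamma_{ij\alpha}$ is the derivative of multi-index $\gamma$ of $a^0_{ij\alpha}$. Let $D=K\langle\partial_1,\dots,\partial_n\rangle$, and let $F_s$ be the space of operators of order at most $s$. Its dimension over $K$ is
\[
N_n(s)=\binom{n+s}{n}.
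\]
The \emph{generic operator} is the matrix $P$ with entries $P_{ij}=\sum_{|\alpha|\leq r}a^0_{ij\alpha}\partial^\alpha$. Elements of $D^q$ and $D^p$ are rows, and $e_1,\dots,e_p$ is the standard basis of $D^p$. Consider the $K$-linear map
\[
\phi_s:F_s^q\to F_{s+r}^p,\qquad M\mapsto MP,
\]
and let $I_s$ be its image. If the $i$-th entry of $M$ is $\sum_\beta m_{i\beta}\partial^\beta$, the Leibniz rule gives
\begin{equation}\label{leibniz}
MP=\sum_{i,j,\alpha,\beta}\ \sum_{\gamma\leq\beta}\binom{\beta}{\gamma}m_{i\beta}\,a^\gamma_{ij\alpha}\,\partial^{\beta-\gamma+\alpha}e_j.
\end{equation}
No derivative of the $m_{i\beta}$ occurs here, and the matrix of $\phi_s$ has entries in the polynomial ring $\Z[a]$.

\begin{definition}
A \emph{relation} is a non-zero element $M\in D^q$ such that $MP=0$. We denote by $\sigma=\sigma(p,q)$ the least order of a relation, and by $\iota=\iota(p,q)$ the least $s$ such that $e_1,\dots,e_p\in I_s$.
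\end{definition}

Comparing dimensions, we get $\sigma\leq s_0$. This bound holds for any $q\times p$ matrix of operators of order at most $r$. To estimate $s_0$, set
\[
\rho=\frac qp,\qquad \theta=\frac{r}{\rho^{1/n}-1},\qquad \theta'=\frac{n}{\rho^{1/r}-1}.
\]

\begin{lemme}\label{count}
We have $\theta-n<s_0\leq\theta$ and $\theta'-r<s_0\leq\theta'$. Moreover
\[
\frac{rn}{\rho-1}\leq\theta\leq\frac{rn}{\log\rho}.
\]
\end{lemme}

\begin{proof}
The integer $s_0$ is the least $s$ for which the ratio
\begin{equation}\label{ratio}
\frac{N_n(s+r)}{N_n(s)}=\prod_{j=1}^n\left(1+\frac{r}{s+j}\right)=\prod_{j=1}^r\left(1+\frac{n}{s+j}\right)
\end{equation}
is less than $\rho$. Every factor of the first product is less than $\rho^{1/n}$ if $s+1>\theta$, and is at least $\rho^{1/n}$ if $s+n\leq\theta$. The second product is treated in the same way. The last assertion follows from $\log\rho\leq n(\rho^{1/n}-1)\leq\rho-1$.
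\end{proof}

\subsection{Comparison of the two orders}

The next lemma is an algebraic form of Gromov's argument, which consists in differentiating an identity with respect to the jet of the operator.

\begin{lemme}\label{derive}
Let $M\in D^q$ be non-zero of order $s$. If all the coefficients of $MP$ lie in $\Q$, then $F_r^p\subset I_s$.
\end{lemme}

\begin{proof}
Choose $i$ and $\beta$ with $|\beta|=s$ and $m_{i\beta}\neq0$. Fix $j$ and $\alpha$, and let $\delta$ be the partial derivative of $K$ with respect to the indeterminate $a^\beta_{ij\alpha}$. We let $\delta$ act on the coefficients of operators. Since $M$ has order $|\beta|$, applying $\delta$ to (\ref{leibniz}) gives
\[
0=(\delta M)P+m_{i\beta}\,\partial^\alpha e_j.
\]
As $\delta M\in F_s^q$, we obtain $\partial^\alpha e_j\in I_s$.
\end{proof}

\begin{prop}\label{compare}
We have $\sigma-1\leq\iota\leq\sigma\leq s_0$, and $\iota(p,q)\geq\sigma(p,q+1)$.
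\end{prop}

\begin{proof}
Lemma \ref{derive}, applied to a relation, gives $\iota\leq\sigma$. Now let $MP=e_1$, with $M$ of order $s\leq\iota$. The same lemma gives $F_r^p\subset I_s$. In particular $\partial_1e_1=M'P$ for some $M'\in F_s^q$. The element $\partial_1M-M'$ has order $s+1$ and is a relation, so $\sigma\leq\iota+1$.

Adjoin one more generic row to $P$, and extend $K$ accordingly. The new row is a linear combination of the $\partial^\alpha e_j$ with $|\alpha|\leq r$, hence it is of the form $M''P$ with $M''$ of order at most $\iota$. This is a relation for the enlarged matrix.
\end{proof}

\subsection{Operators with smooth coefficients}

Let us check that $\iota$ has the meaning given to it in the introduction.

\begin{prop}\label{smooth}
There is a non-zero polynomial $\Phi\in\Z[a]$ with the following property. Let $\mathcal P$ be a $q\times p$ matrix of operators of order at most $r$, with smooth coefficients near $x\in\R^n$. If $\Phi$ does not vanish on the derivatives of these coefficients at $x$, then the least order of a left inverse of $\mathcal P$ near $x$ is $\iota$.
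\end{prop}

\begin{proof}
Let $\Phi_1$ be a common denominator of the coefficients of a left inverse of $P$ of order $\iota$. By (\ref{leibniz}), substitution in these coefficients gives a smooth left inverse of $\mathcal P$ wherever $\Phi_1\neq0$.

If $\iota=0$, take $\Phi=\Phi_1$. Otherwise, adding the rows $e_1,\dots,e_p$ to the matrix of $\phi_{\iota-1}$ increases its rank. Let $\Phi_2$ be a non-zero minor of the enlarged matrix, of size $\mathrm{rank}\,\phi_{\iota-1}+1$. At a point where $\Phi_2\neq0$, some $e_j$ is not in the image of the specialized map, so there is no left inverse of order less than $\iota$. Take $\Phi=\Phi_1\Phi_2$.
\end{proof}

\section{Relations for generic matrices of polynomials}

In this section $k$ is an infinite field of any characteristic, and $A=k[\eta_1,\dots,\eta_n]$. We write $A_{\leq m}$ for the space of polynomials of degree at most $m$. Fix $m\geq0$ and $d\geq1$, and set
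\[
\lambda=\frac{N_n(m+d)}{N_n(m)}.
\]

\begin{definition}
For $a,b\in\N$, we denote by $\kappa(a,b)$ the least dimension of the kernel of a map
\[
A_{\leq m}^a\to A_{\leq m+d}^b,\qquad v\mapsto vG,
\]
where $G$ is an $a\times b$ matrix with entries in $A_{\leq d}$.
\end{definition}

Thus $\kappa(0,b)=0$ and $\kappa(a,0)=aN_n(m)$. The equality $\kappa(a,b)=0$ requires $a\leq\lambda b$, and we want an approximate converse. Converses for large matrices follow from the pure resolutions of D. Eisenbud and F.-O. Schreyer \cite{es}, or from the theory of noncommutative rank \cite{fr}, \cite{dm}. We need much smaller matrices than those results provide. Like H. Derksen and V. Makam \cite{dm}, we let the numbers of rows and columns vary separately.

We begin with two classical lemmas. The first is a weak form of Macaulay's growth theorem, and the second goes back to H. Flanders \cite{flanders}.

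\begin{lemme}\label{growth}
For every subspace $V\subset A_{\leq m}$, we have $\dim(V\cdot A_{\leq d})\geq\lambda\dim V$.
\end{lemme}

\begin{proof}
By induction we may take $d=1$, so that $\lambda=(m+n+1)/(m+1)$. Let $E$ be the set of leading monomials of $V$ for a monomial order. After homogenization, we view $E$ as a set of exponents $\alpha\in\N^{n+1}$ with $|\alpha|=m$. Let $E^+$ be the set obtained by increasing one coordinate of an element of $E$ by one. Then $|E|=\dim V$ and $|E^+|\leq\dim(V\cdot A_{\leq1})$. Finally,
\[
(m+n+1)|E|=\sum_{\alpha\in E}\sum_{j=0}^n(\alpha_j+1)\leq\sum_{\beta\in E^+}\sum_{j=0}^n\beta_j=(m+1)|E^+|.\qedhere
\]
\end{proof}

\begin{lemme}\label{flanders}
Let $g$ have maximal rank in a vector space of linear maps between two finite dimensional $k$-vector spaces. Then $g'(\ker g)\subset\mathrm{Im}\,g$ for every $g'$ in this space.
\end{lemme}

\begin{proof}
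Suppose that $g(v)=0$ and $g'(v)\notin\mathrm{Im}\,g$. Let $g(v_1),\dots,g(v_h)$ be a basis of $\mathrm{Im}\,g$. The $h+1$ vectors $(g+tg')(v_i)$ and $g'(v)$ are independent for $t=0$, hence for some $t\neq0$. For this $t$ they all lie in the image of $g+tg'$, a contradiction.
\end{proof}

The main step says that deleting a column increases the kernel at least $\lambda$ times as much as deleting a row decreases it.

\begin{lemme}\label{recursion}
If $a,b\geq1$ and $0<\mu\leq\lambda$, then
\[
(\mu+1)\,\kappa(a,b)\leq\mu\,\kappa(a-1,b)+\kappa(a,b-1).
\]
\end{lemme}

\begin{proof}
Each minimum is attained on a non-empty Zariski open set of matrices. So we can choose $G$ attaining $\kappa(a,b)$, such that $G$ without its last row attains $\kappa(a-1,b)$, and $G$ without its last column attains $\kappa(a,b-1)$. Let $Z\subset A_{\leq m}^a$ be the kernel of $G$.

Let $V\subset A_{\leq m}$ be the projection of $Z$ on the last coordinate. The kernel of this projection is the kernel of $G$ without its last row, so
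\[
\dim V=\kappa(a,b)-\kappa(a-1,b).
\]
Let $W$ be the space of all $w$ such that $(0,\dots,0,w)\in A_{\leq m}^a\cdot G$. The last column of $G$ maps the kernel of the first $b-1$ columns onto $W$, with kernel $Z$, so
\[
\dim W=\kappa(a,b-1)-\kappa(a,b).
\]
Apply Lemma \ref{flanders} to $G$ and to the matrices whose only non-zero entry is in position $(a,b)$. We get $V\cdot A_{\leq d}\subset W$. By Lemma \ref{growth}, $\dim W\geq\mu\dim V$, which is the assertion.
\end{proof}

\begin{prop}\label{matrices}
Let $0<\rho<\mu$ be real numbers. There is a constant $c=c(\rho,\mu)>0$ such that, for all $k,n,m,d$ as above and all $a,b\geq1$, the conditions
\[
\lambda\geq\mu,\qquad a\leq\rho b,\qquad cb>\log\bigl(aN_n(m)\bigr)
\]
imply $\kappa(a,b)=0$.
\end{prop}

\begin{proof}
Since $\mu>\rho$, we can choose $0<u<1$ such that
\[
c:=\log\bigl((1-u)^\rho(1+\mu u)\bigr)>0.
\]
Set $x=(1-u)^{-1}$ and $y=1+\mu u$, so that $\mu/x+y=\mu+1$. We claim that, for all $a,b\in\N$,
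\[
\kappa(a,b)\leq aN_n(m)\,x^ay^{-b}.
\]
This is clear if $a=0$ or $b=0$. Otherwise Lemma \ref{recursion} and induction on $a+b$ give
\[
(\mu+1)\,\kappa(a,b)\leq aN_n(m)\,x^ay^{-b}\,(\mu/x+y),
\]
which proves the claim. If $a\leq\rho b$, then $x^ay^{-b}\leq e^{-cb}$. Under our hypotheses the integer $\kappa(a,b)$ is therefore less than $1$.
\end{proof}

\section{Lower bounds by reduction modulo 2}

\subsection{Specialization}

Let $k$ be a field and $S=k[\xi_1,\dots,\xi_n]$. The Hasse derivatives of $S$ are defined by $\Delta^\gamma(\xi^\beta)=\binom{\beta}{\gamma}\xi^{\beta-\gamma}$.

\begin{definition}
An operator on $S$ is \emph{admissible} if it is a $k$-linear combination of operators $\xi^\alpha\Delta^\gamma$ with $|\alpha|\leq r$. There is no restriction on $\gamma$.
\end{definition}

\begin{lemme}\label{special}
Let $(T_{ij})$ be a $q\times p$ matrix of admissible operators. If the map
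\[
S_{\leq s}^q\to S^p,\qquad (f_i)_i\mapsto\Bigl(\sum_iT_{ij}(f_i)\Bigr)_j
\]
is injective, then $\sigma>s$.
\end{lemme}

\begin{proof}
Write $T_{ij}=\sum t_{ij\alpha}^\gamma\,\xi^\alpha\Delta^\gamma$. By (\ref{leibniz}), the matrix of this map is the image of the matrix of $\phi_s$ under the homomorphism $\Z[a]\to k$ which sends $a^\gamma_{ij\alpha}$ to $t^\gamma_{ij\alpha}$. Some minor of size $qN_n(s)$ has a non-zero image, so it is non-zero in $\Z[a]$. Hence $\phi_s$ is injective.
\end{proof}

In positive characteristic, rings of differential operators are unions of matrix algebras over subrings of Frobenius powers (see S. U. Chase \cite{chase}). We need this fact with a bound on the degrees of the coefficients.

\begin{lemme}\label{units}
Let $k$ have characteristic $2$, and let $\ell$ be a power of $2$. In one variable $\xi$, let $0\leq u,v<\ell$. The operator
\[
E_{uv}=\sum_{j=0}^{\ell-1}(-1)^j\,\xi^{u+j}\Delta^j\Delta^v
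\]
is $k[\xi^\ell]$-linear. It sends $\xi^v$ to $\xi^u$, and the other monomials of degree less than $\ell$ to $0$. It is a linear combination of operators $\xi^\alpha\Delta^\gamma$ with $\alpha\leq2(\ell-1)$.
\end{lemme}

\begin{proof}
We have $f(\xi+t)=\sum_j\Delta^j(f)\,t^j$ and $(\xi+t)^\ell=\xi^\ell+t^\ell$. Hence $\Delta^j$ is $k[\xi^\ell]$-linear for $j<\ell$. Taking $t=-\xi$ shows that $E_{uv}(f)=\xi^u\cdot(\Delta^vf)(0)$ if $\deg f<\ell$. The last assertion follows from $\Delta^j\Delta^v=\binom{j+v}{j}\Delta^{j+v}$.
\end{proof}

\begin{prop}\label{transfer}
Let $\ell_1,\dots,\ell_n$ be powers of $2$, possibly equal to $1$, with $\ell_1=\dots=\ell_{n'}=w$ for some $n'\geq1$. Let $b=\ell_1\cdots\ell_n$, and let $d\geq1$ satisfy
\begin{equation}\label{budget}
wd+2\sum_{j=1}^n(\ell_j-1)\leq r.
\end{equation}
Suppose that $\kappa(qb,pb)=0$ for the degrees $m,d$ and the polynomial ring in $n'$ variables over an infinite field $k$ of characteristic $2$. Then $\sigma>wm$.
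\end{prop}

\begin{proof}
Set $\eta_j=\xi_j^{\ell_j}$, $A=k[\eta_1,\dots,\eta_{n'}]$ and $A'=k[\eta_{n'+1},\dots,\eta_n]$. Let $B$ be the span of the $b$ monomials $\xi^\beta$ such that $\beta_j<\ell_j$ for all $j$. Then
\[
S=B\otimes A\otimes A',\qquad S_{\leq wm}\subset B\otimes A_{\leq m}\otimes A'.
\]
Multiplying operators of Lemma \ref{units}, one for each variable, we obtain all the matrix units of $\mathrm{End}(B)$, extended $A\otimes A'$-linearly to $S$. Their coefficients have degree at most $2\sum(\ell_j-1)$. An element of $A_{\leq d}$ has degree at most $wd$ in $\xi$. By (\ref{budget}), every $b\times b$ matrix with entries in $A_{\leq d}$ thus acts on $S$ as an admissible operator.

By hypothesis there is a $qb\times pb$ matrix with entries in $A_{\leq d}$ which is injective on $A_{\leq m}^{qb}$. It remains injective after tensoring with $A'$. Cutting it into $b\times b$ blocks, we get a $q\times p$ matrix of admissible operators which is injective on $S_{\leq wm}^q$. We conclude by Lemma \ref{special}.
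\end{proof}

\subsection{Operators of high order}

\begin{theo}\label{main}
Let $1\leq p<q$ and $0<\varepsilon<1$. There is a constant $C=C(p,q,\varepsilon)$ such that, for all $n\geq1$ and all $r\geq C\log(n+1)$,
\[
(1-\varepsilon)\,\theta\leq\iota\leq\sigma\leq s_0\leq\theta,\qquad\text{where}\quad\theta=\frac{r}{(q/p)^{1/n}-1}.
\]
\end{theo}

\begin{proof}
By Lemma \ref{count} and Proposition \ref{compare}, only the first inequality remains to be proved. Recall that $\rho=q/p$. Choose $0<\delta<1$ so small that
\begin{equation}\label{delta}
\frac{1-\delta}{1-\varepsilon+2\delta(\rho-1)}\geq1+\varepsilon
\qquad\text{and}\qquad
\mu:=\rho^{(1+\varepsilon/\rho)(1-\delta)}>\rho.
\end{equation}
Let $c=c(\rho,\mu)$ be given by Proposition \ref{matrices}. The constants $C_0$ and $C_1$ below depend only on $p,q,\varepsilon$.

Suppose first that we have data $\ell_j,n',w,b$ as in Proposition \ref{transfer}, such that
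\begin{equation}\label{data}
n'\geq(1-\delta)n,\qquad w+2\sum_{j=1}^n(\ell_j-1)\leq\delta r,\qquad b\geq C_1n\log(2nr),
\end{equation}
where $C_1$ will be fixed shortly. Set
\[
d=\left\lceil\frac{(1-\delta)r}{w}\right\rceil,\qquad m=\left\lceil\frac{(1-\varepsilon)\theta}{w}\right\rceil.
\]
Then (\ref{budget}) holds. Let us check the hypotheses of Proposition \ref{matrices}, in $n'$ variables, for a matrix of size $qb\times pb$.

We first bound $\lambda=N_{n'}(m+d)/N_{n'}(m)$. Since $w\leq\delta r$ and $rn\leq(\rho-1)\theta$, we have
\[
w(m+n)\leq(1-\varepsilon)\theta+2\delta rn\leq\bigl(1-\varepsilon+2\delta(\rho-1)\bigr)\theta.
\]
Put $z=r/\theta=\rho^{1/n}-1$. By (\ref{delta}), we get $d/(m+n)\geq(1+\varepsilon)z$. Using $1+z\leq\rho$ and Bernoulli's inequality,
\[
1+(1+\varepsilon)z\geq(1+z)\left(1+\frac{\varepsilon z}{\rho}\right)\geq(1+z)^{1+\varepsilon/\rho}.
\]
The first product formula in (\ref{ratio}) now gives
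\[
\lambda\geq\left(1+\frac{d}{m+n}\right)^{n'}\geq(1+z)^{(1+\varepsilon/\rho)(1-\delta)n}=\mu.
\]

Next, $N_{n'}(m)\leq(m+1)^n$ and $m\leq1+rn/\log\rho$. Hence
\[
\log\bigl(qN_{n'}(m)\bigr)\leq C_0\,n\log(2nr)
\]
for a suitable $C_0$. We fix $C_1\geq 3$ so large that $b\geq C_1n\log(2nr)$ implies $cpb>\log b+C_0\,n\log(2nr)$. Proposition \ref{matrices} then yields $\kappa(qb,pb)=0$. By Propositions \ref{transfer} and \ref{compare},
\[
\iota\geq\sigma-1\geq wm\geq(1-\varepsilon)\theta.
\]

It remains to find data satisfying (\ref{data}). Note that $r\geq C\log2$ is large when $C$ is large. We distinguish two cases.

If $r\geq n^2$, we take $n'=n$, and all the $\ell_j$ equal to the least power $w$ of $2$ such that $w\geq C_1\log(2r^2)$. As $w\geq2$, we have
\[
b=w^n\geq nw\geq C_1n\log(2nr).
\]
Moreover $w+2n(w-1)\leq3w\sqrt r$, which is at most $\delta r$ for large $r$.

If $r<n^2$, then $n$ is large too. Let $\nu$ be the least integer such that $2^\nu\geq C_1n\log(2n^3)$. We have $\nu=O(\log(n+1))$. So, for $C$ large enough, $\nu\leq\delta n$ and $1+2\nu\leq\delta r$. We take $n'=n-\nu$, $w=1$, and $\ell_j=2$ for $j>n'$. Then $b=2^\nu$, and (\ref{data}) holds.
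\end{proof}

The case $p=1$, $q=2$ is a statement on the Ore condition. By the dimension count, two non-zero operators of order at most $r$ have a non-zero common left multiple of order at most $\theta+r=r/(1-2^{-1/n})$.

\begin{coro}\label{ore}
Let $0<\varepsilon<1$ and $r\geq C(1,2,\varepsilon)\log(n+1)$. Every non-zero common left multiple of two generic operators of order $r$ in $n$ variables has order at least
\[
(1-\varepsilon)\,\frac{r}{1-2^{-1/n}}.
\]
The same bound holds for some pair of operators of order $r$ in the Weyl algebra $\Q[x_1,\dots,x_n]\langle\partial_1,\dots,\partial_n\rangle$, even if the multipliers have coefficients in $\Q(x_1,\dots,x_n)$.
\end{coro}

\begin{proof}
An equality $M_1P_1=M_2P_2\neq0$ gives a relation, and the common multiple has order at least $\sigma+r\geq(1-\varepsilon)(\theta+r)$. For the second assertion, choose polynomial coefficients whose derivatives at the origin annihilate neither a given non-zero maximal minor of $\phi_{\sigma-1}$ nor the coefficients of order $r$. This minor is then non-zero in $\Q(x_1,\dots,x_n)$.
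\end{proof}

\subsection{Large systems}

We now fix $n$ and $r$. The numbers $N_n(s+r)/N_n(s)$, for $s\in\N$, decrease strictly to $1$. We call them the \emph{critical ratios}. They are the values of $q/p$ at which $s_0$ jumps.

\begin{theo}\label{large}
Let $\rho_0>1$ be a real number which is not a critical ratio. If $p$ is large enough and $q/p$ is close enough to $\rho_0$, then
\[
\iota=\sigma=s_0.
\]
\end{theo}

\begin{proof}
For $q/p$ close to $\rho_0$, the integer $s_0$ is the least $s$ such that $N_n(s+r)/N_n(s)<\rho_0$. If $s_0=0$, the result follows from Proposition \ref{compare}. Otherwise, set $m=s_0-1$ and $\mu=N_n(m+r)/N_n(m)$, and choose $\rho_1$ with $\rho_0<\rho_1<\mu$. Under our hypotheses,
\[
q+1\leq\rho_1p\qquad\text{and}\qquad c(\rho_1,\mu)\,p>\log\bigl((q+1)N_n(m)\bigr).
\]
Proposition \ref{matrices}, with $d=r$, gives $\kappa(q+1,p)=0$. Proposition \ref{transfer}, with all the $\ell_j$ equal to $1$, gives $\sigma(p,q+1)\geq s_0$. We conclude by Proposition \ref{compare}.
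\end{proof}

\section{Operators of fixed order in many variables}

\subsection{Upper bounds from commutators}

We take $p=1$. For a finite family $Q=(Q_1,\dots,Q_a)$ in $D$, let $\sigma(Q)$ be the least order of a non-zero row $(M_i)$ such that $\sum M_iQ_i=0$.

\begin{lemme}\label{words}
Suppose that the $Q_i$ have order at most $r$. Let $f=(f_j)$ be a linearly independent family of homogeneous noncommutative polynomials of degree $h\geq1$ in $a$ variables, with rational coefficients. Then
\[
\sigma(Q)\leq\sigma(f(Q))+(h-1)r.
\]
\end{lemme}

\begin{proof}
For a word $u=u_1\cdots u_l$, write $Q_u=Q_{u_1}\cdots Q_{u_l}$. Expand a relation of order $s$ between the $f_j(Q)$. We get $\sum_{|u|=h}M_uQ_u=0$ with $M_u\in F_s$, and the $M_u$ are not all zero because the $f_j$ are independent. For a word $v$ of length less than $h$, define
\[
M_v=\sum_{|u|=h-|v|}M_{uv}Q_u.
\]
Then $M_\emptyset=0$ and $M_v=\sum_iM_{iv}Q_i$. A shortest word with a non-zero $M$ is of the form $i_0v$, with $M_v=0$. So $(M_{iv})_i$ is a relation between the $Q_i$, and its order is at most $s+(h-1)r$.
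\end{proof}

By Lemma \ref{count}, we have $s_0\sim n/(q^{1/r}-1)$ when $q,r$ are fixed and $n\to\infty$. The following bounds are asymptotically smaller.

\begin{theo}\label{commutators}
Let $p=1$ and $q\geq2$.
\begin{enumerate}
\item If $r\geq2$ is fixed, then
\[
\limsup_{n\to\infty}\frac{\iota}{n}\leq\frac{1}{q^{1/(r-1)}-1}.
\]
\item If $r=1$ and $n\geq2$, then $\iota\leq4+\lceil\log_2\log_2n\rceil$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $w_h$ be the dimension of the part of degree $h$ of the free Lie algebra on $q$ generators. By Witt's formula (see \cite{reutenauer}), $w_h\sim q^h/h$ as $h\to\infty$, and $w_5=(q^5-q)/5\geq6$. The commutator of two scalar operators has order less than the sum of their orders. Hence a Lie polynomial of degree $h$ in the entries of $P$ has order at most $h(r-1)+1$.

Let us prove 1). Take for $f$ a basis of the Lie polynomials of degree $h$, with $w_h\geq2$. Applying Lemma \ref{count} to the family $f(P)$, and then Lemma \ref{words}, we get
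\[
\iota\leq\sigma\leq\frac{n}{w_h^{1/(h(r-1)+1)}-1}+(h-1)r.
\]
We divide by $n$, let $n$ tend to infinity, and then let $h$ tend to infinity.

Let us prove 2). Let $Q^{(0)}$ be the family of the values at $P$ of six independent Lie polynomials of degree $5$. Define $Q^{(j+1)}$ as the family of the commutators $[Q^{(j)}_i,Q^{(j)}_{i'}]$ with $i<i'$. All these operators lie in $F_1$. Lemma \ref{words} gives
\[
\sigma\leq4+\sigma(Q^{(0)})\qquad\text{and}\qquad\sigma(Q^{(j)})\leq1+\sigma(Q^{(j+1)}).
\]
The size $a_j$ of $Q^{(j)}$ satisfies $a_0=6$ and $a_{j+1}=\binom{a_j}{2}\geq a_j^2/3$, so $a_j\geq3\cdot2^{2^j}$. For $j=\lceil\log_2\log_2n\rceil$ we obtain $a_j>n+1=\dim_KF_1$, and therefore $\sigma(Q^{(j)})=0$.
\end{proof}

\subsection{A lower bound}

The very slow growth found in order one does not occur in any higher order.

\begin{prop}\label{sqrt}
For all $p<q$ and $r\geq2$, we have $\iota\geq\lfloor\sqrt{n/(q+1)}\rfloor-1$.
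\end{prop}

\begin{proof}
Let $s\geq0$ satisfy $(q+1)(s+1)^2\leq n$. By Proposition \ref{compare}, it is enough to prove $\sigma>s$. We use Lemma \ref{special} with $k=\Q$. Among the variables of $S$, choose $s+1$ disjoint groups, the $l$-th one consisting of variables $y_{l,j}$ and $z_{l,j,i}$ with $1\leq j\leq s+1$ and $1\leq i\leq q$. The operators
\[
T_i=\sum_l U_{l,i},\qquad U_{l,i}=y_{l,1}z_{l,1,i}+\sum_{j=1}^{s}y_{l,j+1}z_{l,j+1,i}\,\frac{\partial}{\partial y_{l,j}}
\]
are admissible. We take them as the first column of our matrix, the other columns being zero.

For a word $u$ of length $1\leq h\leq s+1$ in the letters $1,\dots,q$, set
\[
[u]_l=y_{l,h}\,z_{l,1,u_1}\cdots z_{l,h,u_h},
\]
and set $[\emptyset]_l=1$. We call the group $l$ \emph{clean} in a monomial if the factor of this monomial in the variables of the group is some $[u]_l$. If $g$ is a monomial in these variables, then $[u]_l$ occurs in $U_{l,i}(g)$ if and only if $u=u'i$ and $g=[u']_l$, and its coefficient is then $1$. In particular, applying $T_i$ never creates a new clean group.

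Let $(f_i)\in S_{\leq s}^q$ be non-zero. Among the sets of clean groups of the monomials of the $f_i$, let $\Lambda$ be maximal for inclusion. It is not empty, since a monomial of degree at most $s$ misses one of the groups. Fix $l\in\Lambda$. Among the monomials of the $f_i$ whose set of clean groups is $\Lambda$, let $h\leq s$ be the greatest length of the word in the group $l$.

Consider the monomials of $\sum T_i(f_i)$ whose set of clean groups is $\Lambda$ and whose word in the group $l$ has length $h+1$. By the choice of $\Lambda$ and $h$, they arise only by appending the letter $i$ to the word of length $h$ of a monomial of $f_i$. The result determines both $i$ and this monomial, so there is no cancellation. Hence $\sum T_i(f_i)\neq0$.
\end{proof}

\begin{remark}
For fixed $p,q$ and $r\geq2$, our results place $\iota$ between constant multiples of $\sqrt n$ and of $n$. We do not know whether its growth is linear. Theorem \ref{commutators} shows that $r$ must be large in Theorem \ref{main}, but we do not know whether the factor $\log(n+1)$ is needed there.
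\end{remark}

\subsection{Examples}

\paragraph{Example 1.} Let $p=1$, $q=2$ and $n=2$. By Theorem \ref{main}, the least order of a right inverse for the generic equation $L_1u_1+L_2u_2=f$ is asymptotic to $(1+\sqrt2)\,r$ as $r\to\infty$. By Corollary \ref{ore}, the least order of a common left multiple of two generic operators is asymptotic to $(2+\sqrt2)\,r$. For ordinary differential operators, or for operators with constant coefficients, order $2r$ is always enough.

\paragraph{Example 2.} Consider first order systems in three variables, with $q/p$ close to $5/3$. The critical ratios are $(s+4)/(s+1)$, and $8/5<5/3<7/4$. By Theorem \ref{large}, for large $p$ the generic system has a right inverse of order $4$ and none of order $3$.

\paragraph{Example 3.} Let $p=1$ and $q=2$. For $r=1$ we have $s_0=n$. When $n=65536$, Theorem \ref{commutators} gives a right inverse of order at most $8$. For $r=2$ and $n\to\infty$, we have $s_0\sim(1+\sqrt2)\,n$, whereas $\iota\leq(1+o(1))\,n$. If instead $n\to\infty$ and $r/\log n\to\infty$, then $\iota$ and $s_0$ are both asymptotic to $rn/\log2$.

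\end{document}
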